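\documentclass[reprint,aps,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Maximally flat Landau level, chiral edges, and Laughlin states\\ in the synthetic dimension of large-spin atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall ribbons encoded in the Zeeman levels of erbium or dysprosium have a lowest band that is only approximately flat. We determine how flat this band can be for an atom of spin $J$. No choice of couplings gives a dispersion flatter than $p^{4J+2}$, and we derive a lower bound on the bandwidth that holds for couplings of any range and strength. A configuration with two pairs of Raman beams attains the maximal order, which is $p^{26}$ for erbium, and matches the bound up to a constant factor in the momentum range. Its bandwidth and its deviation from the ideal Hall drift are exponentially small in $J$, the band gap stays open, and at the maximally flat point the edge modes are chiral at all energies. Over the central half of the erbium ribbon, the calculated bandwidth is seven orders of magnitude below that of the experimentally realized Hamiltonian. For contact repulsion in the channel of maximal total spin, the same construction gives an exact Laughlin ground state of $J+1$ trapped bosons, and Laughlin states of exponentially small energy per atom on ribbons of any length.
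\end{abstract}

\maketitle

The macroscopic degeneracy of a Landau level suppresses motion in the bulk of a quantum Hall sample and lets interactions select the ground state. For neutral atoms, Hall ribbons can be built by treating Raman-coupled internal states as a second dimension \cite{Celi}. Chiral edge currents were first seen with up to three states \cite{Mancini,Stuhl}. Ribbons wide enough to have a bulk were then realized with dysprosium ($J=8$) by Chalopin \textit{et al.} \cite{Chalopin} and with erbium ($J=6$) by Roell \textit{et al.} \cite{Roell}, who observed the Hall drift in a flattened lowest band as well as a chiral edge current. Large spins have since given access to a Hall cylinder \cite{Fabre}, a four-dimensional Hall system \cite{Bouhiron}, and the parity anomaly \cite{Mittal}. In the ribbons, a tensor light shift compensates the leading curvature of the band, while higher orders remain. Unbounded arrays of uniformly coupled wires do have very flat bands \cite{Budich}, but an atomic spin has few levels and nonuniform couplings. For finite spins, quartic and sextic band minima are known for $J=1/2$ and $J=1$ respectively \cite{Radic,Lan,Yu}. A further obstacle to fractional Hall physics is that spin-independent collisions have infinite range along the synthetic dimension \cite{Barbarino,Geraghty}.

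Here we show that one additional pair of Raman beams makes the lowest band exponentially flat in $J$, and that this scaling cannot be improved upon. The scheme uses only vector and tensor light shifts, so that the number of beams does not grow with $J$. We bound the bandwidth, the gap, the Hall drift, and the edge velocity, and then construct Laughlin states. All results are analytical and refer to the rotating-wave Hamiltonian. Their proofs are given in the Appendix.

We consider an atom of mass $M$ with $N=2J+1$ Zeeman levels, $J\ge1$, moving along $x$. Each unit change of $m_J$ is accompanied by a momentum transfer $\hbar q$. Measuring momenta in units of $\hbar q$ and energies in units of $\hbar^2q^2/2M$, the most general ribbon with a conserved canonical momentum $p$ is described by
\begin{equation}
H(p)=(p-J_z)^2+A,
\label{eq:general}
\end{equation}
where $A$ is an arbitrary Hermitian $N\times N$ matrix. The experiments of Refs.~\cite{Chalopin,Roell} correspond to
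\begin{equation}
A=-\Omega\left[J_y+J_z^2/(2J+3)\right],
\label{eq:old}
\end{equation}
with $\Omega\approx1.5$ for erbium. We denote the bands by $E_0(p)\le E_1(p)\le\dots$. As $p$ plays the role of the guiding center along the synthetic dimension, a window $|p|\le P$ covers a fraction $P/J$ of the ribbon. We define the bandwidth in this window, measured from the bottom of the spectrum, as
\begin{equation}
W(P)=\max_{|p|\le P}E_0(p)-\min_{p\in\mathbb R}E_0(p).
\end{equation}

The finite number of levels limits the flatness. For any energy $E$, $\det[H(p)-E]$ is a monic polynomial in $p$ of degree $4J+2$. The lowest band can therefore not approach its minimum faster than with the power $4J+2$. It also cannot have more than $2J+1$ degenerate global minima, since each is at least a double root. For a finite window, we find that every matrix $A$ obeys
\begin{equation}
W(P)\ge\frac{D}{eN}\left(\frac{P^2}{4D}\right)^{2J+1},
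\label{eq:lower}
\end{equation}
where $D=P^2/2+2J(J+1)/3$. Neither the strength nor the range of the couplings enters this bound.

To approach these limits, we propose the Hamiltonian
\begin{equation}
H_a(p)=(p-J_z)^2+a^2J_x^2-aJ_y,\qquad 0<a\le1.
\label{eq:new}
\end{equation}
It is generated by a pair of beams of wave number $k$ crossing at $60^\circ$, which drives $\Delta m_J=\pm1$ transitions with $q=k$, together with a counterpropagating pair, which drives $\Delta m_J=\pm2$ transitions. Both types of transitions have been combined before, in other geometries \cite{Fabre,Bouhiron}. Because $[J_z,J_x]=iJ_y$, the second term acts as a kinetic energy along the synthetic dimension. The third term cancels the zero-point energy of the cyclotron motion locally, as the Pauli term does for an electron in a nonuniform field \cite{AC}. Indeed,
\begin{equation}
H_a=Q^\dagger Q,\quad Q=p-K,\quad K=J_z+iaJ_x.
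\label{eq:factor}
\end{equation}
At fixed $p$, this is the factorizable Lipkin-Meshkov-Glick Hamiltonian of Unanyan and Fleischhauer \cite{UF,Unanyan}, whose zero modes are the intelligent spin states \cite{Aragone}. We use the fact that its field parameter can be supplied by the atomic momentum, which turns the isolated solvable points of that model into the minima of a single band.

The eigenvalues of $K$ are $sm_J$, with $s=\sqrt{1-a^2}$. For $a<1$, the lowest band thus has the maximal number of $2J+1$ degenerate minima. Between them,
\begin{equation}
0\le E_0(p)\le\left(\frac{2}{1+a}\right)^{4J}\frac{\prod_{m=-J}^{J}(p-sm)^2}{[(2J)!]^2}.
\label{eq:point}
\end{equation}
Choosing $s=P/J$ spreads the minima over the window and gives
\begin{equation}
W(P)\le\frac{s^2}{16}\left(\frac{2s}{1+a}\right)^{4J},
\label{eq:upper}
\end{equation}
which decreases exponentially with $J$ for $s<4/5$. At large $J$, Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) place the best possible value of $W^{1/(4J+2)}$ between $s/\sqrt{2s^2+8/3}$ and $2s/(1+a)$. The ratio of these two numbers is below $2.5$ for $s<4/5$ and tends to $1.63$ for small $s$. The optimal bandwidth therefore follows the law $(CP/J)^{4J+2}$ with $C$ of order unity, and Eq.~(\ref{eq:new}) realizes this law.

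The flattening leaves the band gap open. For $1/2\le a\le1$ and $|p|\le N/2$, the first excited band satisfies
\begin{equation}
E_1(p)\ge\frac{a^2}{2a+1}\left(1+\sqrt{N^2-4p^2}\right).
\label{eq:gap}
\end{equation}
For $a=1$ and $p=0$ the gap is exactly $2J$. For erbium driven near $841\,$nm this amounts to $h\times20\,$kHz, close to the cyclotron energy of $h\times25\,$kHz measured in Ref.~\cite{Roell}. Table~\ref{tab} compares the two Hamiltonians. For $P=3$, the bandwidth drops by more than seven orders of magnitude, and for $P=4$ by more than three.

\begin{table}[b]
\caption{Bounds for erbium ($J=6$), each in the recoil unit of the respective scheme. The first row refers to the parameters of Ref.~\cite{Roell}, where the measured gap is $3.8$ in these units. The next two rows refer to Eq.~(\ref{eq:new}) with $s=P/J$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $P=3$ & $P=4$\\ \hline
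$W$, Eq.~(\ref{eq:old}), $\Omega=1.5$ & $>0.09$ & $>0.27$\\
$W$, present scheme & $<5.0\times10^{-9}$ & $<4.4\times10^{-5}$\\
Gap, present scheme & $>3.4$ & $>2.5$\\
$W$, any scheme & $>7\times10^{-16}$ & $>4\times10^{-13}$
\end{tabular}
\end{ruledtabular}
\end{table}

The Hall drift inherits this accuracy. Since $p-J_z=(Q+Q^\dagger)/2$, atoms in the lowest band obey
\begin{equation}
|\langle J_z\rangle-p|\le\sqrt{E_0(p)}.
\label{eq:drift}
\end{equation}
When a weak force sweeps $p$ adiabatically through the window, as in Refs.~\cite{Chalopin,Roell}, the magnetization hence follows the ideal law $\langle J_z\rangle=p$ up to an exponentially small error. For erbium with $P=3$, the error stays below $7.1\times10^{-5}$. For Eq.~(\ref{eq:old}) with $\Omega=1.5$, it exceeds $0.015$ within the same window.

At $a=1$, all minima merge, and for small momenta
\begin{equation}
E_0(p)\simeq p^{4J+2}/[(2J)!]^2,
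\label{eq:order}
\end{equation}
which is the maximal order. In this case we can control the band all the way to the edges. With $b_n=\sqrt{n(N-n)}$, we have for every $p$
\begin{equation}
\frac{\epsilon}{N^2}\le E_0(p)\le\epsilon,\quad
\epsilon=p^2\prod_{n=1}^{2J}\min\left(1,\frac{p^2}{b_n^2}\right).
\label{eq:twosided}
\end{equation}
At fixed $r=\sqrt{1-4p^2/N^2}\in(0,1)$, this gives
\begin{equation}
\lim_{J\to\infty}N^{-1}\ln E_0=-2(\mathrm{artanh}\,r-r)<0,
\label{eq:rate}
\end{equation}
so that the band is exponentially flat over any fixed fraction of the ribbon below unity. Moreover, $E_0$ is even, and the group velocity $E_0'$ satisfies
\begin{equation}
0<2E_0/p\le E_0'(p)\le2NE_0/p\qquad(p>0).
\label{eq:chiral}
\end{equation}
At every positive energy, the lowest band thus has exactly one right-moving mode, with $\langle J_z\rangle>0$, and one left-moving mode, with $\langle J_z\rangle<0$. They approach the edges $m_J=\pm J$ as $|p|$ grows. This band contains no counterpropagating channel on either side of the ribbon, however close the energy is to its bottom.

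We next turn to $N_a$ bosons of integer spin confined to one spatial dimension. Rotationally invariant contact collisions are described by
\begin{equation}
\mathcal H=\sum_jQ_j^\dagger Q_j+\sum_{i<j}\delta(x_i-x_j)\sum_Sg_S\Pi_S^{ij},
\label{eq:many}
\end{equation}
where $\Pi_S^{ij}$ projects a pair onto total spin $S$, and $g_S\ge0$. For atoms sharing one spatial orbital, the $g_S$ are Haldane's pseudopotentials on a sphere with $2J$ flux quanta \cite{Haldane}. This correspondence underlies the Laughlin-type singlets proposed for Mott insulators \cite{Lian}. We find that for zero-energy states it survives when the atoms move, because $K_i+K_j$ commutes with $\Pi_S^{ij}$.

The atoms can be confined by the replacement $Q\to Q-i\gamma x$ with any $\gamma>0$. This adds $\gamma^2x^2+2a\gamma xJ_x-\gamma$ to Eq.~(\ref{eq:new}), that is, a harmonic trap and a gradient in one quadrature of the Raman coupling. The zero-energy states of Eq.~(\ref{eq:many}) are then precisely
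\begin{equation}
\Psi=\prod_je^{-\gamma x_j^2/2}\,e^{iK_jx_j}\,\ket{v},
\label{eq:zero}
\end{equation}
where the spin state $\ket{v}$ is a zero-energy state of the corresponding pseudopotential model. The same holds with $\gamma=0$ and $a<1$ on a cylinder whose allowed canonical momenta are the multiples of $s$. In particular, if only $g\equiv g_{2J}$ is nonzero, the unique ground state of $J+1$ atoms, seven for erbium, is given by Eq.~(\ref{eq:zero}) with $\ket v$ the Laughlin state at filling $1/2$. This holds for every $g>0$ and requires no projection onto a band. For comparison, Ref.~\cite{Chalopin} found a five-atom Laughlin state numerically, assuming spatially separated Zeeman levels. Exact Laughlin states for contact interactions have recently also been constructed for spinors in two real dimensions \cite{Herzog}.

The construction extends to arbitrarily many atoms, up to an exponentially small error. We take $a=1$, $\gamma=0$, only $g_{2J}=g$ nonzero, and a ribbon of any length $L$ with canonical momenta in $(2\pi/L)\mathbb Z$. Spin states can be written as polynomials of degree at most $2J$ in a variable $\zeta$, with $K=\partial_\zeta$. The operator $Q=-i\partial_x-\partial_\zeta$ then annihilates all functions of $w=\zeta+ix$, which serves as the complex coordinate of the ribbon. We define
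\begin{equation}
\Psi_{\mathrm L}=\mathcal T\prod_{i<j}\sinh^2\frac{\pi(w_i-w_j)}{L},
\label{eq:laughlin}
\end{equation}
where $\mathcal T$ discards all powers of each $\zeta_j$ above $2J$. The product is the Laughlin function of a cylinder \cite{RH}. It places the $N_a$ atoms in $2N_a-1$ orbitals, which fill the window $P=2\pi(N_a-1)/L$. For $P\le2J/e$, the energy per atom obeys
\begin{align}
0\le\frac{\langle\mathcal H\rangle}{N_a}&\le\frac{P^{4J+2}}{[(2J)!]^2}+4J\,\frac{gN_a}{L}\,\frac{(2P)^{4J}}{(4J)!}\nonumber\\
&\le\left(P^2+4J\frac{gN_a}{L}\right)\left(\frac{eP}{2J}\right)^{4J}.
\label{eq:energy}
\end{align}
The bound is uniform in the length of the ribbon at fixed density. As $\mathcal H\ge0$, it also bounds the excess over the true ground-state energy. For erbium with $P=3$, it is below $1.2\times10^{-5}+1.9\times10^{-4}gN_a/L$, whereas a condensate at $p=0$ has an energy of $g(N_a-1)/2L$ per atom.

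To conclude, we have determined the optimal scaling of the width of the lowest band in a Hall ribbon with $2J+1$ levels, and we have given a four-beam configuration that attains it. The resulting ribbon has an open gap, an exponentially accurate Hall drift, strictly chiral edge modes at $a=1$, and explicit Laughlin states.

For future experiments, the flatness would be limited by calibration and by corrections to the rotating-wave approximation, the latter decreasing with the bias field. An error $\delta A$ in the couplings increases $W$ by at most $2\|\delta A\|$. The site-resolved Chern marker of Refs.~\cite{Chalopin,Roell} depends also on the width of the orbitals, and we do not claim an improvement of this quantity. Our Laughlin states assume that one collision channel dominates and that dipolar forces are negligible, conditions that would have to be engineered in lanthanide gases. Whether Eq.~(\ref{eq:many}) has a many-body gap on long ribbons remains open.

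\section{Appendix}

\subsection{Spin-orbit coupled Hamiltonian}

Two equally intense beams with real polarizations $\mathbf e_{1,2}$ and relative phase $\varphi$ produce the spin-dependent light shift \cite{LeKien}
\begin{align}
V={}&v\sin\varphi\,(\mathbf e_1\times\mathbf e_2)\cdot\mathbf J\nonumber\\
&+t\left[J_1^2+J_2^2+\cos\varphi\,(J_1J_2+J_2J_1)\right],
\end{align}
where $J_i=\mathbf e_i\cdot\mathbf J$. Both $v$ and $t$ are proportional to the intensity divided by the detuning. The erbium polarizabilities quoted in Ref.~\cite{Roell} give $t=-v/15$, and we choose the side of the resonance on which $t>0$. The two pairs are offset in optical frequency, so that their mutual interference averages out.

Let $\omega_z$ be the Larmor frequency and $\theta=\omega_z\times\text{time}+kx$. Writing the laboratory state as $e^{-i\theta J_z}\psi$ removes the Zeeman energy and turns the kinetic energy into $(p-J_z)^2$, with $q=k$. The operators $J_\pm$ acquire the phases $e^{\pm i\theta}$. The rotating-wave approximation consists in averaging over $\theta$, which also reduces the scalar light shifts to constants. We drop all constants.

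Pair A has wave vectors $k(\pm1/2,0,\sqrt3/2)$, polarizations $(\sqrt3/2,0,\mp1/2)$, and a frequency difference $\omega_z$, such that $\varphi=\theta+\varphi_A$. Here $|\mathbf e_1\times\mathbf e_2|=\sqrt3/2$ and $J_1^2+J_2^2=(3J_x^2+J_z^2)/2$. The anticommutator contains only even harmonics of $\theta$ and does not contribute. For a suitable $\varphi_A$,
\begin{equation}
\overline V_A=-\tfrac{\sqrt3}{4}|v_A|J_y-\tfrac14t_AJ_z^2.
\end{equation}

Pair B has wave vectors $(\pm k,0,0)$, polarizations $(0,\sin\vartheta,\pm\cos\vartheta)$, and a frequency difference $2\omega_z$, such that $\varphi=2\theta+\varphi_B$. Its vector term averages to zero. The average of $J_1^2+J_2^2$ is $(2-3\sin^2\vartheta)J_z^2$. For a suitable $\varphi_B$, the anticommutator term gives $\sin^2\vartheta\,(J_x^2-J_y^2)/2$. Eliminating $J_y^2$, we obtain
\begin{equation}
\overline V_B=t_B\left[\sin^2\vartheta\,J_x^2+\left(2-\tfrac52\sin^2\vartheta\right)J_z^2\right].
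\end{equation}
Equation~(\ref{eq:new}) results for
\begin{equation}
|v_A|=\frac{4a}{\sqrt3},\quad t_B=\frac{5a^2}{4}+\frac{t_A}{8},\quad\sin^2\vartheta=\frac{a^2}{t_B}.
\end{equation}
For $a=1$ and an equal magnitude of the detuning, the two pairs need about $0.2$ and $1.6$ times the intensity that gives $\Omega=1.5$ in Eq.~(\ref{eq:old}).

\subsection{Lower bound for arbitrary couplings}

We shift the energy such that $\min_pE_0=0$. A monic Hermitian matrix polynomial of degree two that is positive semidefinite on the real axis can be written as $(p-B)^\dagger(p-B)$ with a constant matrix $B$ \cite{GLR}. Applied to $H(p)$, this gives $B+B^\dagger=2J_z$.

Choose an orthonormal basis in which $B$ is upper triangular. Let $\lambda_j$ be its diagonal entries, and let $\nu_j^2$ be the sum of the squared moduli of the other entries in column $j$. Evaluating $\mathrm{tr}J_z^2$ in this basis gives
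\begin{equation}
\sum_j\left[(\mathrm{Re}\,\lambda_j)^2+\tfrac12\nu_j^2\right]=\tfrac13NJ(J+1).
\label{eq:sumrule}
\end{equation}
We have $\det H=\prod_j|p-\lambda_j|^2$ and $H_{jj}=|p-\lambda_j|^2+\nu_j^2$. For $\tau>0$ and $|p|\le P$, Hadamard's inequality for $\det(H+\tau)$ yields
\begin{equation}
\frac W\tau\ge\prod_j\frac{E_j}{E_j+\tau}\ge\prod_j\frac{|p-\lambda_j|^2}{|p-\lambda_j|^2+\nu_j^2+\tau}.
\end{equation}
Let $\xi_j$ be the point of $[-P,P]$ nearest to $\lambda_j$. Then $|p-\xi_j|\le|p-\lambda_j|$, so the inequality remains valid with $\xi_j$ in place of $\lambda_j$. Also, $|\xi_j|\le|\mathrm{Re}\,\lambda_j|$.

We now take logarithms, set $p=P\cos\phi$, and average uniformly over $\phi$. The average of $\ln(p-\xi_j)^2$ equals $\ln(P^2/4)$ for every $\xi_j\in[-P,P]$. By Eq.~(\ref{eq:sumrule}), the mean of the denominators over $\phi$ and $j$ is
\begin{equation}
\frac{P^2}{2}+\frac1N\sum_j(\xi_j^2+\nu_j^2)+\tau\le D+\tau.
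\end{equation}
Concavity of the logarithm therefore gives $W\ge\tau[P^2/(4D+4\tau)]^N$. Setting $\tau=D/N$ and using $(1+1/N)^N<e$ proves Eq.~(\ref{eq:lower}).

\subsection{Bandwidth and chirality}

We use the eigenstates $\ket n$ of $J_y$ with eigenvalues $J-n$, $n=0,\dots,2J$. Their phases are chosen such that the raising operator $T=J_z+iJ_x$ acts as $T\ket n=b_n\ket{n-1}$. Note that $\prod_{n=1}^{2J}b_n=(2J)!$. The matrix
\begin{equation}
K=\tfrac12(1+a)T+\tfrac12(1-a)T^\dagger
\end{equation}
is tridiagonal. For $a<1$, a diagonal similarity transformation maps it to $s(T+T^\dagger)/2=sJ_z$. Hence $\det Q=\prod_m(p-sm)$, which by continuity also holds for $a=1$. Away from the zeros, Cramer's rule gives
\begin{equation}
|\bra0Q^{-1}\ket{2J}|=\left(\frac{1+a}{2}\right)^{2J}\frac{(2J)!}{|\det Q|}.
\end{equation}
Since $E_0=\|Q^{-1}\|^{-2}$, Eq.~(\ref{eq:point}) follows. For $|y|\le J$, the two nodes $m$ enclosing $y$ contribute at most $1/4$ to $\prod_m|y-m|$, and the others at most $2\cdot3\cdots2J$. Setting $y=p/s$ proves Eq.~(\ref{eq:upper}).

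For $a=1$, the spectrum at $p=0$ consists of the numbers $b_n^2$, so that the gap is $2J$. Dividing $\det H_1=p^{2N}$ by the excited energies gives Eq.~(\ref{eq:order}). A rotation by $\pi$ about $y$ maps $H_a(p)$ to $H_a(-p)$, so we may take $p>0$. Then
\begin{equation}
Q^{-1}=\sum_{l=0}^{2J}\frac{T^l}{p^{l+1}}
\label{eq:res}
\end{equation}
has the entries $p^{-1}\prod_{j=n+1}^{n'}(b_j/p)$ for $n\le n'$, and zeros otherwise. The indices with $b_j>p$ form an interval, so the largest entry is $\epsilon^{-1/2}$. The norm of $Q^{-1}$ is at least this entry. It is at most $N$ times this entry, because the norm of each term in Eq.~(\ref{eq:res}) equals its own largest entry. This proves Eq.~(\ref{eq:twosided}). The Riemann sum for $-N^{-1}\ln\epsilon$ converges to
\begin{equation}
\int_0^r\ln\frac{1-y^2}{1-r^2}\,dy=2(\mathrm{artanh}\,r-r),
\end{equation}
which is Eq.~(\ref{eq:rate}).

For $p>0$, $H_1$ is tridiagonal with diagonal entries $p^2+b_n^2$ and nonzero off-diagonal entries $-pb_n$. Its lowest eigenvalue is thus simple and differentiable, and it is positive because $\det H_1>0$. The entries of $pQ^{-1}$ are nonincreasing in $p$, and those of $p^NQ^{-1}$ are nondecreasing. The norm of a nonnegative matrix is monotonic in its entries. Hence $E_0/p^2$ is nondecreasing and $E_0/p^{2N}$ is nonincreasing, which is Eq.~(\ref{eq:chiral}). Finally, the ground state has positive components by the Perron-Frobenius theorem, so $\langle J_z\rangle=\langle T+T^\dagger\rangle/2>0$.

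\subsection{Band gap}

Let $0<p\le N/2$ and $\Delta=\sqrt{N^2-4p^2}$. With $\alpha=(N-\Delta)/2$ and $\beta=(N+\Delta)/2$, we have $b_n^2-p^2=(n-\alpha)(\beta-n)$ and $0<\alpha<2J$. Define $u_n=p^n/(b_1\cdots b_n)$, with $u_0=1$. For a vector $\psi_n=u_nf_n$,
\begin{equation}
(H_1\psi)_n=u_n\left[p^2(f_n-f_{n+1})+b_n^2(f_n-f_{n-1})\right],
\end{equation}
where $f_{2J+1}=0$ and $b_0=0$. The choice $f_n=n-\alpha$ for $n\le2J$ gives $(H_1\psi)_n=(\beta-n)\psi_n$ for $n<2J$. At $n=2J$, there is an extra term $\kappa\psi_{2J}$, with $\kappa=p^2(N-\alpha)/(2J-\alpha)>0$. The diagonal matrix with entries $\beta-n$ equals $J_y+(1+\Delta)/2$. Hence $\psi$ is a null vector of $X-\kappa\ket{2J}\bra{2J}$, where
\begin{equation}
X=H_1-J_y-\tfrac12(1+\Delta).
\end{equation}

For a real symmetric tridiagonal matrix with negative off-diagonal entries, the eigenvalues are simple, and the $l$th excited eigenvector has exactly $l$ sign changes \cite{GK}. Our vector has one sign change. Therefore $X-\kappa\ket{2J}\bra{2J}$ has exactly one negative eigenvalue, and $X$ has at most one.

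For general $a$, we combine
\begin{align}
H_a&=a^2H_1+s^2(p-J_z)^2+(a^2-a)J_y,\\
QQ^\dagger&=H_a+2aJ_y,
\end{align}
to obtain the identity
\begin{align}
(2a+1)H_a={}&a^2(1+\Delta)+2a^2X\nonumber\\
&+2s^2(p-J_z)^2+(2a-1)QQ^\dagger.
\end{align}
For $a\ge1/2$, the second line is positive semidefinite. As $X$ is nonnegative on a subspace of codimension at most one, the min-max principle gives Eq.~(\ref{eq:gap}). The cases $p=0$ and $p<0$ follow by continuity and symmetry.

\subsection{Comparison with the erbium ribbon}

For Eq.~(\ref{eq:old}) with $J=6$ and $\Omega=1.5$, the matrix $H(p)-E$ is tridiagonal in the $m_J$ basis. Its diagonal entries are $d_m=(p-m)^2-m^2/10-E$, and the squared modulus of the entry linking $m$ and $m+1$ is $h_m=\frac9{16}[42-m(m+1)]$. Elimination from both ends towards $m=p$ produces the pivots $r_m=d_m-h_{m-1}/r_{m-1}$ for $m<p$ and $r_m=d_m-h_m/r_{m+1}$ for $m>p$, starting from $r_{\pm6}=d_{\pm6}$. The last pivot $r_p$ contains both subtractions. In the following cases, all pivots with $m\ne p$ are positive:
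\begin{equation}
\begin{array}{cc|ccc}
p&E&r_{p-1}&r_{p+1}&r_p\\ \hline
0&-7.59&6.201&6.201&-0.029\\
3&-7.50&5.821&5.440&+0.019\\
4&-7.32&5.274&4.946&+0.018
\end{array}
\end{equation}
By Sylvester's law of inertia, $E_0(0)<-7.59$, $E_0(3)>-7.50$, and $E_0(4)>-7.32$. This gives the first row of Table~\ref{tab}. Since $E_0'=2(p-\langle J_z\rangle)$, the mean value theorem shows that $p-\langle J_z\rangle>0.015$ for some $p\in(0,3)$.

\subsection{Exact many-body ground states}

At $x_i=x_j$, the transformation to the rotating frame is a rotation of the total spin of the pair. It therefore leaves the interaction in Eq.~(\ref{eq:many}) unchanged.

All terms of $\mathcal H$ are nonnegative, so a state has zero energy if and only if each term vanishes. The equations $Q_j\Psi=0$ read $\partial_{x_j}\Psi=(iK_j-\gamma x_j)\Psi$. Their general solution is Eq.~(\ref{eq:zero}), and $\Psi$ is symmetric if and only if $\ket v$ is. This solution is normalizable for $\gamma>0$. For $\gamma=0$ and $a<1$, it has the period $2\pi/s$, because $K$ is diagonalizable with eigenvalues $sm_J$. At $x_i=x_j=x$, the factors of the pair combine to $e^{i(K_i+K_j)x}$, which commutes with $\Pi_S^{ij}$. As all factors are invertible, the interaction vanishes if and only if $\Pi_S^{ij}\ket v=0$ for all $S$ with $g_S>0$.

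We represent $\ket n$ by $\binom{2J}{n}^{1/2}\zeta^n$, so that $T=\partial_\zeta$. The Clebsch-Gordan coefficients for $S=2J$ are $[\binom{2J}{n_1}\binom{2J}{n_2}/\binom{4J}{n_1+n_2}]^{1/2}$. For a pair state $f(\zeta_1,\zeta_2)$ with $f(\zeta,\zeta)=\sum_nf_n\zeta^n$, they give
\begin{equation}
\|\Pi_{2J}f\|^2=\sum_{n=0}^{4J}\binom{4J}{n}^{-1}|f_n|^2.
\label{eq:cg}
\end{equation}
If only $g_{2J}$ is nonzero, the polynomial $v$ must thus vanish whenever $\zeta_i=\zeta_j$. Being symmetric, it is divisible by $\prod_{i<j}(\zeta_i-\zeta_j)^2$. For $N_a=J+1$, this product already has the maximal degree $2J$ in each variable, so $v$ is unique up to a factor.

\subsection{Laughlin states on a long ribbon}

The product in Eq.~(\ref{eq:laughlin}) is a finite sum of terms $\prod_je^{p_jw_j}$ with $|p_j|\le P$. Hence $\Psi_{\mathrm L}$, which we normalize, is built from the orthogonal orbitals $e^{ipx}U_p(\zeta)$, where $U_p=\sum_{n=0}^{2J}(p\zeta)^n/n!$. We have $\|U_p\|\ge1$ and $\|(p-\partial_\zeta)U_p\|=|p|^{2J+1}/(2J)!$. As $Q^\dagger Q$ conserves $p$, this gives the first term of Eq.~(\ref{eq:energy}).

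For the interaction, let $\Phi(x_1,x_2)$ be the value of $\Psi_{\mathrm L}$ at $\zeta_1=\zeta_2=0$, regarded as a vector in the Hilbert space of the other atoms. It satisfies $\Phi(x,x)=0$. We first bound
\begin{equation}
G=N_a(N_a-1)\sup_d\int_0^L\|\Phi(x,x+d)\|^2dx.
\end{equation}
Let $c_p$ annihilate an atom in the normalized orbital of momentum $p$, and set
\begin{equation}
\chi(x)=\sum_{|p|\le P}\frac{e^{ipx}c_p}{\sqrt L\,\|U_p\|},\qquad\rho=\chi^\dagger\chi.
\end{equation}
The commutator $C(x-y)=[\chi(x),\chi^\dagger(y)]$ obeys $|C|\le C(0)\le2N_a/L$, and $\int\langle\rho\rangle dx\le N_a$. Furthermore,
\begin{align}
&N_a(N_a-1)\|\Phi(x,y)\|^2=\|\chi(x)\chi(y)\Psi_{\mathrm L}\|^2\nonumber\\
&\quad=\langle\rho(x)\rho(y)\rangle-C(x-y)\langle\chi^\dagger(x)\chi(y)\rangle.
\label{eq:pair}
\end{align}
This vanishes at $y=x$, so $\langle\rho(x)^2\rangle=C(0)\langle\rho(x)\rangle$. By the Cauchy-Schwarz inequality, each of the two terms in the last line of Eq.~(\ref{eq:pair}) then has a modulus of at most $C(0)[\langle\rho(x)\rangle\langle\rho(y)\rangle]^{1/2}$. Integration gives
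\begin{equation}
G\le4N_a^2/L.
\label{eq:G}
\end{equation}

The form of the orbitals implies
\begin{equation}
\Psi_{\mathrm L}=\sum_{n_1,n_2=0}^{2J}\frac{(-i\zeta_1\partial_{x_1})^{n_1}(-i\zeta_2\partial_{x_2})^{n_2}}{n_1!\,n_2!}\,\Phi.
\end{equation}
Let $f_n(x)$ be the coefficient of $\zeta^n$ at $x_1=x_2=x$ and $\zeta_1=\zeta_2=\zeta$. For $n\le2J$, the truncation in $\zeta_1$ and $\zeta_2$ does not affect $f_n$. These coefficients therefore vanish, since the untruncated product is zero at $w_1=w_2$.

For $n>2J$, we use the interpolation formula of M.~Riesz \cite{Zygmund}. On trigonometric polynomials with wave numbers of modulus at most $P$, the derivative equals a fixed linear combination of translations, whose coefficients have moduli summing to $P$. Applying this to each derivative, and using the triangle inequality and $\sum_{n_1+n_2=n}1/(n_1!n_2!)\le2^n/n!$, we find
\begin{equation}
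N_a(N_a-1)\int_0^L\|f_n\|^2dx\le\frac{(2P)^{2n}}{(n!)^2}\,G.
\end{equation}
By Eq.~(\ref{eq:cg}), the interaction energy is thus at most
\begin{equation}
\frac{gG}{2}\sum_{n=2J+1}^{4J}\eta_n,\qquad\eta_n=\frac{(2P)^{2n}(4J-n)!}{n!\,(4J)!}.
\end{equation}
The ratio $\eta_{n+1}/\eta_n=4P^2/[(n+1)(4J-n)]$ increases with $n$ for $n\ge2J$. The maximum of $\eta_n$ on $2J\le n\le4J$ is therefore attained at an endpoint. For $P\le2J/e$, we have $\eta_{2J}=(2P)^{4J}/(4J)!\le1$ and $\eta_{4J}=\eta_{2J}^2$, so the sum is at most $2J\eta_{2J}$. Together with Eq.~(\ref{eq:G}), this proves the first line of Eq.~(\ref{eq:energy}). The second line follows from $n!\ge(n/e)^n$.

\end{document}
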